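\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\Amb}{\operatorname{Amb}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\begin{document}
\title[Sofic covers]{SOFIC COVERS OF EQUAL ENTROPY AND ENCODING OF EXPANSIVE GROUP ACTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a countable group, and let $f\in\bz\Gamma$ define an expansive principal algebraic action on the compact group $X_f$. We construct a sofic shift of integer digits which the homoclinic map sends onto $X_f$, one-to-one almost everywhere for every invariant measure (Theorem \ref{thprincipal}). This cover is a bijection on periodic points, and it has the same entropy as $X_f$ when $\Gamma$ is amenable or sofic. This settles the existence of equal-entropy sofic covers, which Einsiedler and Schmidt left open in 1997 for $\Gamma=\bz^d$, $d\geq2$, and which Lind and Schmidt asked about for the Heisenberg group.

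Sofic covers with these properties also exist for all expansive algebraic $\bz^d$-actions, and for all expansive factors of shifts of finite type over groups of subexponential growth. The construction replaces a local contraction by an integer recursion with a conservation law.
\end{abstract}
\maketitle \tableofcontents

\section{Introduction}

Let $\Gamma$ be a countable group, let $\bt=\br/\bz$, and let $f=\sum_gf_gg$ be an element of the integral group ring $\bz\Gamma$. The group $\Gamma$ acts by shifts on the compact abelian group
$$X_f=\Big\{x\in\bt^\Gamma\,\Big|\,\sum_gf_gx_{tg}=0\mbox{ for all }t\in\Gamma\Big\}.$$
This is the {\it principal algebraic action} of $f$. For $\Gamma=\bz$ it is typically an automorphism of a torus or of a solenoid, while for $\Gamma=\bz^d$, $d\geq 2$, the group $X_f$ is typically infinite dimensional.

Assume that the action is expansive. Then $f$ has an inverse in $\ell^1(\Gamma)$, and convolution with this inverse gives a map $\xi$ from bounded arrays of integers onto $X_f$, the {\it homoclinic map}. We may regard an array $w$ as a list of digits for the point $\xi(w)$. These expansions are highly redundant. One would like to remove the redundancy by rules which can be checked locally, possibly with the help of finitely many auxiliary symbols. In other words, one wants a sofic shift which is mapped onto $X_f$ and has the same entropy.

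We show that such a shift exists for every $\Gamma$ and every expansive $f$ (Theorem \ref{thprincipal}). Moreover the expansion is unique outside a set which is null for all invariant measures at once. For $\Gamma=\bz^d$, the expansions of any single point agree at all but $O(L^{d-1})$ sites of a cube of side $L$, and this order cannot be improved in general (Proposition \ref{propsharp}).

The group structure of $X_f$ is used only to produce a local contraction. Our general result (Theorem \ref{thmain}) applies to all expansive algebraic actions, and to all expansive actions of groups of subexponential growth. Such an action always has a symbolic cover with the uniqueness properties above. The cover can be taken sofic exactly when the action is a factor of some shift of finite type.

{\bf Motivation from combinatorics: Rotor-routing.} In the rotor-router model, each vertex of a directed graph sends arriving chips along its outgoing edges in a fixed cyclic order, until the chips reach a sink; see \cite{HLMPPW08}. The numbers of chips which cross the edges satisfy local balance equations. These equations may have additional solutions, in which chips go around closed loops. Dohrau, G\"artner, Kohler, Matou\v{s}ek and Welzl \cite{DGKMW17} observed that every solution still gives the correct outcome at the sinks. The solutions were later viewed as fixed points of a monotone map \cite{EPRY20}, and the problem was related to $\ell^1$-contractions in \cite{Has25}.

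We borrow this observation from the finite setting. To a point $x$ we attach an infinite network of this kind, with a sink at each site, arranged so that the amount which enters the sinks approximates the orbit of $x$. The balance equations define a shift of finite type. We record only what enters the sinks, and the result is a sofic shift from which the ambiguity of the loops has disappeared.

Section 2 reviews the problem, and section 3 fixes the terminology. In section 4 we embed an expansive action in $(\br^k)^\Gamma$ so that it is approximately fixed by a local contraction. In section 5 we replace this contraction by a map on integer points; this is the main step. Section 6 contains the applications and some examples.

\section{Symbolic covers}

For $\Gamma=\bz$ the problem is solved by Markov partitions \cite{Sin68,Bow70}, and Fried \cite{Fri87} constructed these for all expansive factors of shifts of finite type. The arithmetic approach through homoclinic points is due to Vershik \cite{Ver92}. It was developed for hyperbolic toral automorphisms by Kenyon and Vershik \cite{KV98}.

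Einsiedler and Schmidt \cite{ES97} carried this approach over to $\bz^d$. For a general class of expansive algebraic actions with completely positive entropy they obtained symbolic covers of equal entropy. They proved that these covers are sofic when $d=1$, but for $d\geq2$ they could do so only in certain examples. Lind and Schmidt returned to the matter in their survey of actions of the discrete Heisenberg group. In \cite[Problem 6.6]{LS15} they ask for general conditions on an expansive $f$ under which the homoclinic cover can be pruned to one that is (a) of finite type or at least sofic, (b) of equal entropy, or (c) one-to-one almost everywhere. Thus we have the following question.

{\bf Question.} Does every expansive principal algebraic action have a sofic cover of equal entropy? Can the cover be chosen one-to-one almost everywhere?

The earlier results known to us are of two kinds. The first kind gives explicit covers for special polynomials. These include $3-a-b$ over $\bz^2$ \cite{ES97}, $M-a-b$ over groups with a homomorphism to $\bz$ sending $a$ and $b$ to $1$ \cite{LS22}, and the sandpile covers of \cite{SV09,GSV14}. The second kind is general, but does not give soficity. Li and Schmidt \cite{LiS23} represent Haar measure symbolically for intrinsically ergodic principal actions of amenable groups. Downarowicz and Zhang \cite{DZ22} obtain entropy-preserving symbolic extensions of asymptotically $h$-expansive actions, for amenable groups which are residually finite or have the comparison property.

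We answer both parts of the Question affirmatively. In the terms of \cite{LS15}, the sofic form of (a), together with (b) and (c), holds with no condition on $f$ beyond expansiveness. Our subshift is not the one constructed in \cite{ES97}. We also do not claim that it is of finite type; see Example \ref{excat} and Remark \ref{remsft}.

\section{Definitions and notations}

Throughout, $\Gamma$ is a countable group with identity $e$. A {\it $\Gamma$-space} is a nonempty compact metric space $X$ on which $\Gamma$ acts by homeomorphisms. It is {\it expansive} if there is $c>0$ such that $\sup_td(t^{-1}x,t^{-1}y)>c$ whenever $x\neq y$. It is {\it algebraic} if $X$ is an abelian group and $\Gamma$ acts by automorphisms. A {\it factor map} is a continuous equivariant surjection. Invariant measures are Borel probability measures. On $\br^k$ and on its powers we use the supremum norm and the coordinatewise order.

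For any set $S$, the group acts on $S^\Gamma$ by $(\gamma v)_t=v_{\gamma^{-1}t}$. A {\it subshift} is a closed invariant subset of $S^\Gamma$ with $S$ finite. It is {\it of finite type} if it has the form $\{v\,|\,t^{-1}v\in U\mbox{ for all }t\}$ for a clopen set $U\subset S^\Gamma$. It is {\it sofic} if it is a factor of a subshift of finite type.

\subsection{Thin covers}
A {\it cover} of $X$ is a factor map $\pi:V\rightarrow X$ from a subshift $V$. It is called sofic if $V$ is sofic. The set of {\it ambiguous sites} of $x\in X$ is
$$\Amb_\pi(x):=\{t\in\Gamma\,|\,v_t\neq v'_t\mbox{ for some }v,v'\in\pi^{-1}(x)\}.$$
Note that $\Amb_\pi(\gamma x)=\gamma\Amb_\pi(x)$, and that the set
$$\partial\pi:=\{x\in X\,|\,e\in\Amb_\pi(x)\}$$
is closed.

\begin{definition}\label{defthin}
We say that the cover $\pi$ is {\it thin} if the following two conditions hold.

(a) $\mu(\partial\pi)=0$ for every invariant measure $\mu$ on $X$.

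(b) There are a constant $C$ and a finite set $F\subset\Gamma$ such that
$$|\Amb_\pi(x)\cap W|\leq C\,|WF\setminus W|,\quad(x\in X,\ W\subset\Gamma\mbox{ finite}).$$
\end{definition}

\begin{proposition}\label{propthin}
Let $\pi:V\rightarrow X$ be a thin cover, and let $X_0$ be the set of points with exactly one preimage.
\begin{enumerate}
\item The set $X_0$ has full measure for every invariant measure, and $\pi^{-1}$ is continuous on $X_0$. The map $\nu\mapsto\pi_*\nu$ is a bijection between the invariant measures of $V$ and of $X$, and $\pi:(V,\nu)\rightarrow(X,\pi_*\nu)$ is an isomorphism for each $\nu$.
\item For every subgroup $\Lambda$ of finite index, $\pi$ is a bijection between the $\Lambda$-fixed points of $V$ and those of $X$.
\item If $\Gamma$ is amenable, then $V$ and $X$ have the same topological entropy. If $\Gamma$ is sofic, the same holds for every sofic approximation.
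\item If $\pi=\pi'\circ\kappa$, where $\kappa:V\rightarrow V'$ is a factor map onto a subshift and $\pi':V'\rightarrow X$ is a cover, then $\pi'$ is thin.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We have $X\setminus X_0=\bigcup_{t\in\Gamma}t\,\partial\pi$, which is null for every invariant measure. The continuity of $\pi^{-1}$ on $X_0$ follows from the compactness of $V$. Every invariant measure on $V$ is carried by $\pi^{-1}(X_0)$, and the remaining assertions follow.

(ii) A finite orbit carries an invariant measure, so it lies in $X_0$. A point of $X_0$ and its preimage have the same stabilizer.

(iii) In both settings, the topological entropy is the supremum of the entropies of the invariant measures, and the latter are isomorphism invariants \cite{KL11,KL16}. Now apply (i).

(iv) There is a finite set $K$ such that $\kappa(v)_t$ depends only on $v|_{tK}$. Since $(\pi')^{-1}(x)=\kappa(\pi^{-1}(x))$, we see that $t\in\Amb_{\pi'}(x)$ implies $tg\in\Amb_\pi(x)$ for some $g\in K$. Hence $\partial\pi'\subset\bigcup_{g\in K}g\,\partial\pi$, which gives (a). With $F'=\bigcup_{g\in K}gFg^{-1}$ we also get
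$$|\Amb_{\pi'}(x)\cap W|\leq C\sum_{g\in K}|WgF\setminus Wg|\leq C|K|\,|WF'\setminus W|.\qedhere$$
\end{proof}

\subsection{Algebraic actions}\label{subalg}
For a family $A=(A_g)_{g\in\Gamma}$ of real $k\times k$ matrices, put $\|A\|=\sum_g\|A_g\|$, with the operator norm on each term. The families with $\|A\|<\infty$ form the convolution algebra $M_k(\ell^1(\Gamma))$. They act on bounded arrays by
\begin{equation}\label{eqTA}
(T_Ay)_t=\sum_gA_gy_{tg},\quad(t\in\Gamma).
\end{equation}
These operators commute with the shifts, and $T_AT_B=T_{AB}$. If $A\in M_k(\bz\Gamma)$, then \eqref{eqTA} also defines $T_A$ on $(\bt^k)^\Gamma$. In particular $X_f=\ker T_f$, and $\|f\|=\sum_g|f_g|$.

We will use two known results.

(A1) \cite[Theorem 3.1]{CL15} Every expansive algebraic $\Gamma$-space is isomorphic to a closed invariant subgroup of $\ker T_A\subset(\bt^k)^\Gamma$, for some $k$ and some $A\in M_k(\bz\Gamma)$ which is invertible in $M_k(\ell^1(\Gamma))$.

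(A2) \cite[Theorem 3.2]{DS07} The space $X_f$ is expansive if and only if $f$ is invertible in $\ell^1(\Gamma)$.

For such an $f$ the homoclinic map is
$$\xi:\ell^\infty(\Gamma,\bz)\rightarrow X_f,\quad\xi(w)=T_{f^{-1}}w\ \operatorname{mod}1.$$
It is equivariant, and on bounded sets it is continuous for the product topology. If $y$ is a bounded real lift of $x\in X_f$, then $T_fy$ has integer entries and $\xi(T_fy)=x$. Taking $|y_t|\leq1/2$, we see that $\xi$ maps the full shift
$$\Omega_f:=\{w\in\bz^\Gamma\,|\,|w_t|\leq\|f\|/2\mbox{ for all }t\}$$
onto $X_f$. We also note that
\begin{equation}\label{eqsep}
x\in X_f\mbox{ and }\operatorname{dist}(x_t,0)<1/\|f\|\mbox{ for all }t\quad\Longrightarrow\quad x=0.
\end{equation}
Indeed, for the smallest lift $y$ the integers $(T_fy)_t$ have modulus less than $1$. So $T_fy=0$, and $y=0$.

\section{Embeddings into $(\br^k)^\Gamma$}

In an expansive system, a rough knowledge of the whole orbit determines the point exactly. We need a quantitative form of this, in which the point is recovered to high accuracy by a local rule whose total sensitivity to its inputs is small.

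Let $X$ be a $\Gamma$-space and let $\varphi:X\rightarrow\br^k$ be continuous. Define $\hat x\in(\br^k)^\Gamma$ by $\hat x_t=\varphi(t^{-1}x)$. The map $x\mapsto\hat x$ is equivariant. For a finite set $F\subset\Gamma$ put
$$P_F(x):=\{z\in(\br^k)^F\,|\,\|z_g-\hat x_g\|\leq1\mbox{ for all }g\in F\}.$$

\begin{definition}\label{defchart}
We call $\varphi$ a {\it contracting chart} if $x\mapsto\hat x$ is one-to-one and the following holds for every $\epsilon>0$. There are a nonempty finite set $F\subset\Gamma$, numbers $c_g\geq0$ with $\sum_{g\in F}c_g\leq\epsilon$, and a map $\psi:(\br^k)^F\rightarrow\br^k$ such that
\begin{equation}\label{eqacc}
\|\psi(z)-\varphi(x)\|\leq\epsilon,
\end{equation}
\begin{equation}\label{eqlip}
\|\psi(z)-\psi(z')\|\leq\sum_{g\in F}c_g\|z_g-z'_g\|,
\end{equation}
for all $x\in X$ and $z,z'\in P_F(x)$. The chart is {\it monotone} if $\psi$ can always be chosen order preserving on each $P_F(x)$.
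\end{definition}

\begin{lemma}\label{lemchart}
Let $\varphi$ be a contracting chart.
\begin{enumerate}
\item If $\|\hat x-\hat y\|\leq2$, then $x=y$.
\item The map $(\varphi,-\varphi):X\rightarrow\br^{2k}$ is a monotone contracting chart.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The restriction of $(\hat x+\hat y)/2$ to $F$ lies in $P_F(x)\cap P_F(y)$. By \eqref{eqacc}, $\|\varphi(x)-\varphi(y)\|\leq2\epsilon$ for every $\epsilon$, so $\varphi(x)=\varphi(y)$. The same applies to $t^{-1}x$ and $t^{-1}y$, so $\hat x=\hat y$.

(ii) We use the standard device of doubling the variables. Write $z=(a,b)$ with $a,b\in(\br^k)^F$, let $\mathbf 1=(1,\dots,1)\in\br^k$, and put
$$\lambda(z)=\sum_{g\in F}c_g\sum_{j=1}^k(a_{g,j}+b_{g,j}),\quad\tilde\psi(z)=\big(\psi(a)+\lambda(z)\mathbf 1,\,-\psi(a)+\lambda(z)\mathbf 1\big).$$
On the set $P_F(x)$ of the doubled chart we have $|a_{g,j}+b_{g,j}|\leq2$, so $|\lambda(z)|\leq2k\epsilon$. Thus $\tilde\psi$ satisfies \eqref{eqacc} and \eqref{eqlip} with $\epsilon$ and $c_g$ multiplied by $2k+1$. If $z\leq z'$ in this set, then
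$$\lambda(z')-\lambda(z)\geq\sum_gc_g\|a'_g-a_g\|\geq\|\psi(a')-\psi(a)\|,$$
and therefore $\tilde\psi(z)\leq\tilde\psi(z')$.
\end{proof}

We now give two sources of contracting charts.

\begin{proposition}\label{propalg}
Every expansive algebraic $\Gamma$-space has a contracting chart.
\end{proposition}

\begin{proof}
By (A1) we may assume $X\subset\ker T_A$, with $A$ invertible in $M_k(\ell^1(\Gamma))$. Put $\rho=1/(4\|A\|)$. Since $A$ has integer entries, $\rho\leq1/4$.

Define $\iota:\bt\rightarrow\br^2$ by $\iota(\theta)=L(\cos2\pi\theta,\sin2\pi\theta)$. Let $\alpha:\br^2\rightarrow\bt$ be the argument divided by $2\pi$, with $\alpha(0)=0$. Choose $L$ so large that, for each $\theta$, on the closed ball of radius $1$ around $\iota(\theta)$ we can write $\alpha=\theta+\eta$, where $\eta$ is a real $\rho$-Lipschitz function vanishing at the center. We apply $\iota$ and $\alpha$ to vectors coordinatewise. Put $\varphi(x)=\iota(x_e)\in\br^{2k}$. Then $\hat x_t=\iota(x_t)$, so $x\mapsto\hat x$ is one-to-one.

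Given $\epsilon$, approximate $A^{-1}$ by a finitely supported real family $B$, so that $E:=I-BA$ satisfies $2\pi L\|E\|\leq\epsilon$. Let $F=\{e\}\cup(\supp B)(\supp A)$. For $\theta\in\bt^k$ let $\langle\theta\rangle$ be its representative in $[-1/2,1/2)^k$. Define
$$\psi(z)=\iota\Big(\alpha(z_e)-\sum_{h\in\supp B}B_h\Big\langle\sum_{l\in\supp A}A_l\,\alpha(z_{hl})\Big\rangle\Big).$$

Let $z\in P_F(x)$. Then $\alpha(z_g)=x_g+\eta_g$, where $\eta_g\in\br^k$ has norm at most $\rho$ and is a $\rho$-Lipschitz function of $z_g$. Since $T_Ax=0$ and $\rho\|A\|=1/4$, the bracket equals $\sum_lA_l\eta_{hl}$. Consequently
$$\psi(z)=\iota\Big(x_e+\sum_{g\in F}E_g\eta_g\Big).$$
As $\iota$ is $2\pi L$-Lipschitz, \eqref{eqacc} and \eqref{eqlip} hold with $c_g=2\pi L\|E_g\|$.
\end{proof}

Recall that a group $H$ has {\it locally subexponential growth} if $|K^n|^{1/n}\rightarrow1$ for every nonempty finite $K\subset H$. Abelian and nilpotent groups have this property.

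\begin{proposition}\label{propsub}
Suppose that a subgroup $H\subset\Gamma$ of locally subexponential growth acts expansively on the $\Gamma$-space $X$. Then $X$ has a contracting chart.
\end{proposition}

\begin{proof}
Let $c$ be an expansive constant for $H$, and let $p_1,\dots,p_k$ be $c/4$-dense in $X$. Put $\varphi_i(x)=(10/c)\,d(x,p_i)$. If $d(x,y)>c$, then $\|\varphi(x)-\varphi(y)\|>5$. So for $x\neq y$ there is $t\in H$ with $\|\hat x_t-\hat y_t\|>5$.

Fix $0<\epsilon<1$, and write $\|\cdot\|_K$ for the supremum norm over a set $K$. By compactness there is a finite set $K\subset H$, containing $e$, such that
\begin{equation}\label{eqmod}
\|\hat x-\hat y\|_K\leq5\quad\Longrightarrow\quad\|\varphi(x)-\varphi(y)\|\leq\epsilon.
\end{equation}
For $z\in(\br^k)^K$ define
$$\chi_i(z)=\min\{\varphi_i(y)+\epsilon\|\hat y-z\|_K\,|\,y\in X,\ \|\hat y-z\|_K\leq4\},$$
with $\chi_i(z)=0$ if there is no such $y$.

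Let $z\in P_K(x)$. The choice $y=x$ gives $\chi_i(z)\leq\varphi_i(x)+\epsilon$. By \eqref{eqmod}, every admissible $y$ has $\varphi_i(y)\geq\varphi_i(x)-\epsilon$. Hence $|\chi_i(z)-\varphi_i(x)|\leq\epsilon$, and a minimizing $y$ satisfies $\|\hat y-z\|_K\leq2$. This $y$ is then admissible for every $z'\in P_K(x)$, so
$$\chi_i(z')\leq\chi_i(z)+\epsilon\|z-z'\|_K.$$

Define $\Psi$ on $(\br^k)^\Gamma$ by $\Psi(z)_t=\chi((z_{tg})_{g\in K})$. We have shown that $\Psi$ maps the closed unit ball around each $\hat x$ into the closed $\epsilon$-ball around $\hat x$, and that it is $\epsilon$-Lipschitz on this unit ball. Choose $n\geq1$ with $\epsilon^n|K^n|\leq\epsilon$, and put $F=K^n$. The value $\Psi^n(z)_e$ depends only on $z|_F$; call it $\psi(z|_F)$. Extending $z,z'\in P_F(x)$ by $\hat x$ outside $F$, we obtain \eqref{eqacc}, and \eqref{eqlip} with $c_g=\epsilon^n$.
\end{proof}

\section{Encoding by integer points}

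We now pass from real coordinates to integers. Simple rounding would destroy the contraction: a change of one unit at a site could move several of its neighbors by one unit each. To prevent this, we let the neighbors round at different residues modulo an integer $Q$. A change of one unit is then felt through at most one residue. The residue $0$ is given to no neighbor, and plays the role of the sink.

Fix a $\Gamma$-space $X$ with a monotone contracting chart $\varphi:X\rightarrow\br^k$. Let $F$, $c_g$ and $\psi$ be as in Definition \ref{defchart} for $\epsilon=1/(16k)$. Put
$$Q=2k|F|+2,\quad N=16kQ,\quad n_g=\fl{c_gQ}+1,\quad(g\in F).$$
Then $Q/N=\epsilon$ and $c_gQ\leq n_g$. Also
$$k\sum_gn_g\leq Q/2+k|F|=Q-1.$$
So we can choose pairwise disjoint digit sets
$$\mathcal D_{i,g}\subset\{1,\dots,Q-1\},\quad|\mathcal D_{i,g}|=n_g,\quad(1\leq i\leq k,\ g\in F).$$

\begin{definition}
For $m\in\bz$ let
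$$s(m):=\fl{\frac mQ},\quad q_{i,g}(m):=\sum_{a\in\mathcal D_{i,g}}\fl{\frac{m+a}Q}.$$
We apply $s$ to arrays coordinatewise.
\end{definition}

\begin{lemma}\label{lemdigits}
The functions $s$ and $q_{i,g}$ are nondecreasing, and they have the following properties.
\begin{enumerate}
\item $|Qs(m)-m|\leq Q$ and $|Qq_{i,g}(m)/n_g-m|\leq Q$.
\item If $m\leq m'$, then
$$s(m')-s(m)+\sum_{i,g}\big(q_{i,g}(m')-q_{i,g}(m)\big)\leq m'-m.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $0\leq a<Q$, the number $Q\fl{(m+a)/Q}$ is within $Q$ of $m$. Average over $a\in\mathcal D_{i,g}$.

(ii) When $m$ increases by one, exactly one of the $Q$ numbers $\fl{(m+a)/Q}$, $0\leq a<Q$, changes, and it increases by one. The sets $\{0\}$ and $\mathcal D_{i,g}$ are pairwise disjoint.
\end{proof}

\begin{definition}
For $u\in(\bz^k)^\Gamma$, $t\in\Gamma$ and $1\leq i\leq k$, define $z(u,t,i)\in(\br^k)^F$ by
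$$z(u,t,i)_{g,j}=\frac{Q}{Nn_g}\,q_{i,g}(u_{tg,j}).$$
Define $\mathcal R:(\bz^k)^\Gamma\rightarrow(\bz^k)^\Gamma$ by
$$(\mathcal Ru)_{t,i}=\fl{N\psi_i(z(u,t,i))}.$$
For $x\in X$ let
$$\mathcal B(x):=\{u\in(\bz^k)^\Gamma\,|\,\|u-N\hat x\|\leq N/2\},\quad Z(x):=\{u\in\mathcal B(x)\,|\,\mathcal Ru=u\}.$$
\end{definition}

The map $\mathcal R$ does not depend on $x$. It commutes with the shifts, and $(\mathcal Ru)_t$ depends only on $u|_{tF}$.

\begin{proposition}\label{propR}
Let $x\in X$ and $u,u'\in\mathcal B(x)$.
\begin{enumerate}
\item $\|\mathcal Ru-N\hat x\|\leq N/8$. In particular $\mathcal R$ maps $\mathcal B(x)$ into itself.
\item If $u\leq u'$, then for all $t$ and $i$,
$$0\leq(\mathcal Ru')_{t,i}-(\mathcal Ru)_{t,i}\leq\sum_{g\in F}\sum_{j=1}^k\big(q_{i,g}(u'_{tg,j})-q_{i,g}(u_{tg,j})\big).$$
\item The set $Z(x)$ has a least element $u^-(x)$ and a greatest element $u^+(x)$. The maps $u^\pm$ are equivariant and Borel.
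\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma \ref{lemdigits}(i), $\|z(u,t,i)_g-\hat x_{tg}\|\leq\epsilon+1/2\leq1$. So $z(u,t,i)\in P_F(t^{-1}x)$. Then \eqref{eqacc} gives
$$|(\mathcal Ru)_{t,i}-N\hat x_{t,i}|\leq N\epsilon+1\leq2N\epsilon\leq N/8.$$

(ii) The points $z=z(u,t,i)$ and $z'=z(u',t,i)$ lie in $P_F(t^{-1}x)$, and $z\leq z'$. By monotonicity and \eqref{eqlip},
$$0\leq N\psi_i(z')-N\psi_i(z)\leq\sum_g\frac{c_gQ}{n_g}\sum_j\big(q_{i,g}(u'_{tg,j})-q_{i,g}(u_{tg,j})\big).$$
Now $c_gQ/n_g\leq1$. If two real numbers differ by at most an integer $m$, then so do their integer parts. This proves (ii).

(iii) The set $\mathcal B(x)$ is a product of nonempty finite intervals of integers. Let $b(x)$ be its least element. By (i) and (ii), the sequence $\mathcal R^nb(x)$ is nondecreasing and stays in $\mathcal B(x)$, so each coordinate is eventually constant. Since $\mathcal R$ is local, the limit $u^-(x)$ belongs to $Z(x)$. If $u\in Z(x)$, then $u=\mathcal R^nu\geq\mathcal R^nb(x)$ for all $n$, so $u\geq u^-(x)$. The map $b$ is equivariant and Borel, and hence so is $u^-$. For $u^+$, start from the greatest element of $\mathcal B(x)$.
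\end{proof}

The arrays $u^-(x)$ and $u^+(x)$ may differ at many sites. The next theorem shows that almost all of this difference disappears when we apply $s$.

\begin{theorem}\label{thencode}
Let $V:=\{s(u)\,|\,u\in Z(x)\mbox{ for some }x\in X\}$.
\begin{enumerate}
\item The set $V$ is a subshift, and there is a cover $\pi:V\rightarrow X$ with $\pi^{-1}(x)=s(Z(x))$ for all $x$.
\item The cover $\pi$ is thin, and
$$|\Amb_\pi(x)\cap W|\leq kN\,|WF\setminus W|,\quad(x\in X,\ W\subset\Gamma\mbox{ finite}).$$
\item If $X$ is a factor of a subshift of finite type, then $V$ is sofic.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Since $\varphi$ is bounded, all the sets $\mathcal B(x)$ lie in one full shift with a finite alphabet. The set $\{(x,u)\,|\,u\in Z(x)\}$ is closed and invariant, hence so is its image
$$G=\{(x,s(u))\,|\,u\in Z(x)\}.$$
Thus $V$ is a subshift. By Proposition \ref{propR}(iii), $G$ projects onto $X$. If $(x,v)\in G$, then Lemma \ref{lemdigits}(i) gives $\|\epsilon v-\hat x\|\leq\epsilon+1/2\leq1$. By Lemma \ref{lemchart}(i), $v$ determines $x$. So $G$ is the graph of an equivariant surjection $\pi:V\rightarrow X$, which is continuous because $G$ is compact.

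(ii) Write $u^\pm=u^\pm(x)$, and consider the nonnegative integers
\begin{align*}
\Delta_t(x)&=\sum_j\big(u^+_{t,j}-u^-_{t,j}\big),\\
\sigma_t(x)&=\sum_j\big(s(u^+_{t,j})-s(u^-_{t,j})\big),\\
J_{t,g}(x)&=\sum_{i,j}\big(q_{i,g}(u^+_{t,j})-q_{i,g}(u^-_{t,j})\big).
\end{align*}
We have $\Delta_t\leq kN$. Every element of $\pi^{-1}(x)$ lies between $s(u^-)$ and $s(u^+)$. So $t\in\Amb_\pi(x)$ if and only if $\sigma_t(x)\geq1$.

Sum the inequality of Lemma \ref{lemdigits}(ii) over the $k$ coordinates at $t$. Then sum the inequality of Proposition \ref{propR}(ii) over $i$, using $\mathcal Ru^\pm=u^\pm$. This gives the conservation law
\begin{equation}\label{eqcons}
\sigma_t+\sum_{g\in F}J_{t,g}\ \leq\ \Delta_t\ \leq\ \sum_{g\in F}J_{tg,g}.
\end{equation}
Adding over $t\in W$, the terms inside $W$ cancel:
$$\sum_{t\in W}\sigma_t\leq\sum_{g\in F}\Big(\sum_{t\in Wg}J_{t,g}-\sum_{t\in W}J_{t,g}\Big)\leq\sum_{t\in WF\setminus W}\ \sum_{g\in F}J_{t,g}\leq kN\,|WF\setminus W|.$$
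This is condition (b) of Definition \ref{defthin}.

Condition (a) follows by mass transport, as in \cite{BLPS99}. Let $\mu$ be an invariant measure. The functions above are bounded and Borel, and equivariance gives $J_{g,g}(x)=J_{e,g}(g^{-1}x)$. Integrating \eqref{eqcons} at $t=e$, we obtain
$$\mu(\partial\pi)\leq\int\sigma_e\,d\mu\leq\sum_{g\in F}\int\big(J_{e,g}(g^{-1}x)-J_{e,g}(x)\big)\,d\mu(x)=0.$$

(iii) Let $p:Y_0\rightarrow X$ be a factor map from a subshift of finite type. Since $Y_0$ is zero-dimensional and $N/8\geq1$, there is a locally constant function $\beta:Y_0\rightarrow\bz^k$ with $\|\beta(y)-N\varphi(p(y))\|\leq N/8$ for all $y$. Let
$$Y:=\{(y,u)\in Y_0\times(\bz^k)^\Gamma\,|\,\mathcal Ru=u,\ \|u_t-\beta(t^{-1}y)\|\leq N/4\mbox{ for all }t\}.$$
The entries of $u$ range over a finite set, and both conditions are local. So $Y$ is a subshift of finite type.

If $(y,u)\in Y$ and $x=p(y)$, then $\|u-N\hat x\|\leq3N/8$, so $u\in Z(x)$. Conversely, let $u\in Z(x)$ and choose $y$ with $p(y)=x$. By Proposition \ref{propR}(i), $\|u-N\hat x\|\leq N/8$, so $(y,u)\in Y$. Therefore $(y,u)\mapsto s(u)$ is a factor map from $Y$ onto $V$.
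\end{proof}

\section{Sofic encodings of expansive actions}

Combining the last two sections, we obtain our general result. We then check its hypothesis for the actions in the Question, and express the cover in terms of the homoclinic map.

\begin{theorem}\label{thmain}
Let $\Gamma$ be a countable group and let $X$ be an expansive $\Gamma$-space. Assume that $X$ is algebraic, or that some subgroup of locally subexponential growth acts expansively on $X$.
\begin{enumerate}
\item The space $X$ has a thin cover.
\item It has a sofic thin cover if and only if it is a factor of a subshift of finite type.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{propalg} or Proposition \ref{propsub}, $X$ has a contracting chart. By Lemma \ref{lemchart}(ii), it has a monotone one. Theorem \ref{thencode} gives (i) and the sufficiency in (ii). The necessity follows from the definition of a sofic shift.
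\end{proof}

\subsection{Encodings by the homoclinic map}

\begin{theorem}\label{thprincipal}
Let $\Gamma$ be a countable group, and let $f\in\bz\Gamma$ be such that $X_f$ is expansive. Then there is a sofic subshift $V_f\subset\Omega_f$ such that the restriction of the homoclinic map $\xi:V_f\rightarrow X_f$ is a thin cover. In particular all the conclusions of Proposition \ref{propthin} hold for it.
\end{theorem}

\begin{proof}
The space $X_f$ is a factor of the full shift $\Omega_f$. So Theorem \ref{thmain} gives a sofic thin cover $\pi:V\rightarrow X_f$. Partition $V$ into clopen sets on each of which $\pi(v)_e$ stays in an arc of length less than $1/(2\|f\|)$. Lifting these arcs to $\br$, we obtain a continuous function $\ell:V\rightarrow\br$ with
$$\ell(v)=\pi(v)_e\ \operatorname{mod}1,\quad|\ell(v)|<\frac12+\frac1{2\|f\|}.$$
The array $y(v)=(\ell(t^{-1}v))_{t\in\Gamma}$ is a bounded lift of $\pi(v)$. Put $\kappa(v)=T_fy(v)$. The entries of $\kappa(v)$ are integers of modulus less than $(\|f\|+1)/2$, and hence at most $\|f\|/2$. Thus $\kappa:V\rightarrow\Omega_f$ is continuous and equivariant, and $\xi\circ\kappa=\pi$. The subshift $V_f:=\kappa(V)$ is sofic, and $\xi|_{V_f}$ is thin by Proposition \ref{propthin}(iv).
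\end{proof}

For $\bz^d$ the action need not be principal, and no assumption on its entropy is needed.

\begin{lemma}\label{lemzd}
Every expansive algebraic $\bz^d$-space $X$ is a factor of a subshift of finite type.
\end{lemma}

\begin{proof}
Take $X\subset\ker T_A$ as in (A1). The group ring is commutative, so $f=\det A$ is invertible in $\ell^1(\bz^d)$, and multiplying by the adjugate of $A$ shows that $X\subset X_f^k$. The group ring is also Noetherian. So there are row vectors $r_1,\dots,r_m$ over it with
$$X=\{x\in X_f^k\,|\,T_{r_1}x=\dots=T_{r_m}x=0\}.$$
By commutativity, each $T_{r_i}$ maps $X_f^k$ into $X_f$.

Apply $\xi$ to each component of $w\in\Omega_f^k$. Choose a clopen set $U\subset\Omega_f^k$ which contains the closed set where all $(T_{r_i}\xi(w))_0$ vanish, and which is contained in the open set where they all have distance less than $1/\|f\|$ from $0$. By \eqref{eqsep}, all shifts of $w$ lie in $U$ if and only if $\xi(w)\in X$. These $w$ form a subshift of finite type, which $\xi$ maps onto $X$.
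\end{proof}

Here is a summary of the main cases.

\begin{corollary}\label{corsum}
Each of the following systems has a sofic cover which is one-to-one almost everywhere for every invariant measure, is bijective on periodic points, and has the same topological entropy:
\begin{enumerate}
\item every expansive principal algebraic action of a countable amenable or sofic group, in particular of the Heisenberg group;
\item every expansive algebraic $\bz^d$-action, for every $d$;
\item every expansive factor of a subshift of finite type over a countable group of locally subexponential growth.
\end{enumerate}
\end{corollary}

\begin{proof}
Use Theorem \ref{thprincipal} for (i), Lemma \ref{lemzd} and Theorem \ref{thmain} for (ii), and Theorem \ref{thmain} for (iii). The groups in (ii) and (iii) are amenable. Then apply Proposition \ref{propthin}.
\end{proof}

\subsection{Covers and ambiguous sites in some examples}

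When $f$ has a dominant constant term and its other coefficients are negative, the charts can be bypassed and the cover is given by one congruence.

\begin{example}\label{exexplicit}
Let $f=M-g_1-\dots-g_m$, where $1\leq m<M$ and $g_a\in\Gamma\setminus\{e\}$. Fix an integer $n>2(m+1)(M+m)$. Let $Y$ be the subshift of finite type consisting of all $u\in\{0,\dots,Mn-1\}^\Gamma$ with
\begin{equation}\label{eqexplicit}
u_t\equiv\sum_{a=1}^m\fl{\frac{u_{tg_a}+a}M}\ \operatorname{mod}n,\quad(t\in\Gamma).
\end{equation}
Let $V\subset\{0,\dots,n-1\}^\Gamma$ be its image under $u\mapsto\fl{u/M}$. We claim that for each $v\in V$ there is a unique $x\in X_f$ with
\begin{equation}\label{eqdecode}
\operatorname{dist}(x_t,v_t/n)\leq(m+1)/n,\quad(t\in\Gamma),
\end{equation}
and that $v\mapsto x$ is a thin cover.

For a bounded lift $y$ of a point $x\in X_f$, consider the order preserving map
$$(\mathcal R_yu)_t=n(T_fy)_t+\sum_{a=1}^m\fl{\frac{u_{tg_a}+a}M}$$
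on bounded integer arrays. It satisfies
$$\|\mathcal R_yu-Mny\|\leq\frac mM\|u-Mny\|+m.$$
So the set $\{u\,|\,\|u-Mny\|\leq mM\}$ is mapped into itself, and it contains all the bounded fixed points. As in Proposition \ref{propR}(iii), there are a least and a greatest fixed point.

Adding a bounded integer array $h$ to $y$ translates the fixed points by $Mnh$. Their reductions modulo $Mn$ therefore form a nonempty subset $Y_x\subset Y$ which depends only on $x$. Every $u\in Y$ lies in some $Y_x$: take $y=T_{f^{-1}}w$, where $nw_t$ is the left side of \eqref{eqexplicit} minus the right side.

A fixed point satisfies $\|\fl{u/M}-ny\|\leq m+1$, which gives \eqref{eqdecode}. The point $x$ is unique by \eqref{eqsep}, and it depends continuously on $v$ because \eqref{eqdecode} is a closed condition. Finally, use the lift $y\in[0,1)^\Gamma$, and apply the proof of Theorem \ref{thencode}(ii) to the two extreme fixed points. Here $Q=M$, the digit $a$ is assigned to $g_a$, and the digit $0$ is again the sink. This proves the claim.

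For instance, let $\Gamma=\bz^3$ and let $g_1,\dots,g_6$ be the six unit vectors, so that $X_f$ is defined by $7x_t=\sum_ax_{t+g_a}$. With $M=7$ and $n=183$, we get an equal-entropy sofic cover on $183$ symbols.
\end{example}

For $\Gamma=\bz^d$, a thin cover has $O(L^{d-1})$ ambiguous sites in each cube of side $L$. The next result shows that in general no cover, sofic or not, can do better.

\begin{proposition}\label{propsharp}
Let $d\geq2$, let $X_f\subset\bt^{\bz^d}$ be defined by $(2d+1)x_t=\sum_gx_{t+g}$, where $g$ runs over the $2d$ unit vectors, and let $\pi:V\rightarrow X_f$ be any cover. Then there is $r$ such that, for every $L$, some $x\in X_f$ has at least $(2L+1)^{d-1}/(2r+1)^d$ ambiguous sites in $[-L-r,L+r]^d$.
\end{proposition}

\begin{proof}
Choose a clopen set $O\subset V$ which contains $\{v\,|\,\pi(v)_0=0\}$ and is disjoint from $\{v\,|\,\pi(v)_0=1/2\}$. Membership in $O$ depends only on the coordinates in some cube $K=[-r,r]^d$. The continuous function
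$$\chi(x)=d(x,\pi(O))-d(x,\pi(V\setminus O))$$
is negative when $x_0=0$ and positive when $x_0=1/2$. One of its two terms is always zero. So if $\chi(x)=0$, then $x$ has preimages both in $O$ and outside $O$, and $\Amb_\pi(x)$ meets $K$.

Let $W$ be the set of integer points of $[-L,L]^{d-1}\times\{0\}$, and let $\theta\in[0,1/2]^W$. Prescribe the values $\theta$ on $W$, and $0$ on the rest of the two hyperplanes $t_d=0$ and $t_d=1$. The defining equation can be solved over $\br$ recursively, one hyperplane at a time, in both directions. Reducing modulo $1$ gives a point $x(\theta)\in X_f$ which depends continuously on $\theta$.

For $t\in W$, the function $\theta\mapsto\chi(t^{-1}x(\theta))$ is negative on the face $\theta_t=0$ and positive on the face $\theta_t=1/2$. By the Poincar\'e--Miranda theorem, these $|W|$ functions have a common zero $\theta$. Then $\Amb_\pi(x(\theta))$ meets $t+K$ for every $t\in W$, and each site belongs to at most $|K|$ of these cubes.
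\end{proof}

\begin{example}\label{excat}
The word ``sofic'' in Corollary \ref{corsum} cannot be replaced by ``of finite type'', even for $\Gamma=\bz$. The automorphism $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ of $\bt^2$ has $\lambda^n+\lambda^{-n}-2$ points of period $n$, where $\lambda=(3+\sqrt5)/2$. For a subshift of finite type, this number is the sum of the $n$-th powers of the nonzero eigenvalues of a matrix. Distinct geometric sequences are linearly independent, so the eigenvalue $1$ would have multiplicity $-2$, which is impossible.
\end{example}

\begin{remark}\label{remsft}
Example \ref{excat} does not exclude covers of finite type which only have equal entropy, and we prove nothing about those. The subshift $Y$ in Theorem \ref{thencode}(iii) records the loops of the network, and it may have larger entropy than $V$. Whether every sofic $\bz^d$-shift has an equal-entropy cover of finite type is a separate question, due to B. Weiss; see \cite[Section 8]{CGPV26} for a recent discussion.
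\end{remark}

\end{document}
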